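\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Post}{\operatorname{Post}}

\title{The Scope of Posted Pricing for Training Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells supplementary data to a buyer who privately knows his own dataset. Huang, Zhao, and Zhong (2026) show that, under a regular density, one price for full information is optimal in balanced hypothesis testing and in a family of contamination models. We determine how far this conclusion extends. In hypothesis testing it holds for every prior and all error costs, under a condition weaker than regularity. On a convex type space with a linear value of information and a worst dataset, it holds for all regular densities if and only if each frontier dataset is dominated by every dataset of equal value. For general $m$-class classifiers it fails: under regularity, the worst-case ratio of optimal to posted-price revenue is exactly $2$ when $m=3$, and is $2+\ln m-o(1)$ as $m$ grows. Without regularity, the worst ratio among markets with posted-price revenue at least $r$ has order $(\ln(1/r))^{(d-1)/(d+1)}$, where $d=m(m-1)$.
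\end{abstract}

\section{Introduction}

A firm that buys labeled data usually has a classifier already. What it will pay depends on how often that classifier errs and on which errors it makes. A seller (she) might therefore hope to screen buyers with datasets aimed at particular errors. The buyer (he) can frustrate this plan, because he decides how the new data are combined with his own.

Huang, Zhao, and Zhong (2026), henceforth HZZ, show that the second force can win outright. Their Theorem~2 says that a posted price for full information is optimal in hypothesis testing, given a balanced prior and a regular density of types. Their Theorem~3 extends this to a family of multiclass contamination models. In both results the noisiest datasets are all Blackwell equivalent. We ask which of these assumptions are needed, and how much revenue is at stake when they fail.

We first strengthen both theorems. Theorem~\ref{thm:test} allows any prior and any error costs in hypothesis testing. It replaces pointwise regularity by an integrated inequality at the optimal price, and it has a partial converse. Theorem~\ref{thm:char} replaces the contamination family by a necessary and sufficient condition on the type space. Equivalence of the noisiest datasets is more than is needed. What matters is that each of them be the worst dataset \emph{of its own value}.

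One would next hope to drop the restriction on the type space, or to drop regularity. Neither is possible, and we find the size of the loss in each case. With $m$ classes and a regular density, a menu can earn about $2+\ln m$ times the best posted price and no more (Theorem~\ref{thm:multi}). Without regularity the ratio is unbounded already for two classes, and we find its exact order of growth (Theorem~\ref{thm:irregular}).

\subsection*{An Illustrative Example: Three Content Categories.}

Responses are safe, spam, or abusive, with equal probability. Scale losses so that full information is worth the sum of a classifier's conditional error rates. One tenth of providers label all spam as safe and make no other error, so their value is $1$. The rest err only by labeling abusive responses as safe. They do so at a rate $z$ with density $0.1/z^2$ on $[0.1,1]$. This market is a limit of regular ones.

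Every price between $0.1$ and $1$ earns $0.1$, and no price earns more. Now offer an abuse detector at $0.1$ and a spam detector at $1$. Each group finds the other's detector worthless, so revenue rises to $0.19$. With two classes this separation is impossible. A supplement that repairs the worst classifier of one group is then fully informative, and it serves the other group just as well.

\subsection*{Related Literature}

The model is that of HZZ. Their Appendix~C.3 represents rents along a contamination path by random prices with a common mean and applies Jensen's inequality. Our Lemma~\ref{lem:ray} and Theorem~\ref{thm:test}(a) build directly on that argument. Their Proposition~1 characterizes optimality in balanced hypothesis testing through the existence of a dual measure, whereas our condition on the density is explicit.

Bergemann, Bonatti, and Smolin (2018) sell experiments to a buyer with a private belief. In that model, Bergemann, Cai, Velegkas, and Zhao (2022) bound the loss from selling only full information with two states, and show that it is unbounded with three. Kuwahara, Shimizu, and Yago (2026) let beliefs and payoffs both be private. They characterize posted-price optimality for a given density by two families of integral inequalities. That characterization requires the origin to lie in the affine hull of the buyers' loss vectors. The requirement fails here, because a rule that ignores the private label has the same loss for every type.

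Our tools come from screening. Random prices and ironing go back to Myerson (1981) and Riley and Zeckhauser (1983), and integration along rays is used by Armstrong (1996). Ironing in price space is central in Fiat et al.\ (2016) and Devanur et al.\ (2020). Haghpanah and Hartline (2021) decompose a distribution into paths to justify pure bundling, and also give a partial converse.

Theorem~\ref{thm:irregular} draws on the unbounded revenue gaps of Briest et al.\ (2015) and Hart and Nisan (2019). Its lower bound tunes the concentric-shell construction of the latter. Its upper bound combines the price bands of Psomas, Schvartzman, and Weinberg (2022) with a packing of spherical caps, a device familiar from convex approximation (Dudley 1974).

Section~\ref{sec:model} sets up the model and Section~\ref{sec:ray} bounds payments along a ray. Sections~\ref{sec:test} and~\ref{sec:multi} treat hypothesis testing and multiclass classification. Section~\ref{sec:disc} removes regularity.

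\section{Model}\label{sec:model}

\paragraph{Decision problem and private datasets.}
States $\omega$, actions $a$, and private labels $s$ range over finite sets. The prior $\pi$ has full support. The loss $\ell(a,\omega)\ge0$ is the payoff shortfall relative to the best action in state $\omega$. A private dataset is a joint law of $(\omega,s)$ with marginal $\pi$. Types form a compact convex set $\D\subset\mathbb R^d$ with nonempty interior. Type $x$ holds the dataset $P_x$, which is affine in $x$.

A supplement is an experiment $E$ with finitely many signals $y$, independent of $s$ given $\omega$. The buyer sees both $s$ and $y$ before acting, so his expected loss is
\[
 L_E(x)=\sum_{s,y}\min_a\sum_\omega P_x(\omega,s)E(y\mid\omega)\ell(a,\omega).
\]
Let $v(x)$ be his loss without a supplement. This is also his value for full information. Each $L_E$ is concave, satisfies $0\le L_E\le v$, and is Lipschitz with a constant independent of $E$. We assume $0\in\D$, $v(0)=0$, and $\bar v:=\max v>0$. Concavity gives
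\begin{equation}\label{eq:star}
 L_E(\lambda x)\le\lambda L_E(x)\qquad(\lambda\ge1,\ \lambda x\in\D).
\end{equation}
A type $x\neq0$ is on the \emph{frontier} if $\lambda x\notin\D$ for all $\lambda>1$.

\paragraph{Designer's problem.}
A mechanism measurably assigns a supplement $E_x$ and a payment $t_x\ge0$ to each type. Write $c(x)=t_x+L_{E_x}(x)$ for the buyer's total cost. The constraints are
\[
 c(x)\le t_{x'}+L_{E_{x'}}(x)\quad\text{(IC)},\qquad c(x)\le v(x)\quad\text{(IR)},
\]
for all $x,x'\in\D$. Since $L_E$ optimizes over actions, (IC) covers joint deviations in reporting and data use. It also makes $c$ concave and Lipschitz.

For a distribution $F$ of types, let $\OPT(F)$ be the supremum of $\E[t_x]$, and let $\Post(F)=\max_p p\Pr\{v\ge p\}$. A posted price is \emph{optimal} if the two are equal. A finite menu always includes the outside option, and ties go to the higher payment.

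\paragraph{Dominance.}
Say that $x$ \emph{dominates} $x'$, written $x\succeq x'$, if $L_E(x)\le L_E(x')$ for every $E$. Blackwell dominance implies this relation. By (IC),
\begin{equation}\label{eq:dom}
 x\succeq x'\quad\Longrightarrow\quad c(x)\le c(x').
\end{equation}
Dominance has a finite-dimensional test. For state weights $w\in[0,1]^\Omega$, let
\[
 \Phi_w(x)=\sum_s\min_a\sum_\omega w_\omega P_x(\omega,s)\ell(a,\omega).
\]
Each $L_E$ is a sum of such functions. Conversely, $\Phi_w$ is the loss from the supplement that stays silent with probability $w_\omega$ and otherwise reveals $\omega$. Thus $x\succeq x'$ exactly when $\Phi_w(x)\le\Phi_w(x')$ for all $w$, that is, when $x$ does at least as well under every shift of the prior.

\paragraph{Regularity.}
For a $C^1$ density $f$ on $\D$, put
\[
 g(x)=(d+1)f(x)+x\cdot\nabla f(x).
\]
As in HZZ, $f$ is \emph{regular} if $f>0$ and $g\ge0$ on $\D$.

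\section{A payment bound along rays}\label{sec:ray}

Write a type with positive value as $x=z\xi$. The direction $\xi$ is its error composition, and $z\in[0,b_\xi]$ is its noise level, with $b_\xi\xi$ on the frontier. Directions will always be scaled so that $v(z\xi)\le z$. Define
\[
 R_\xi(p)=p\Pr\{z\ge p\mid\xi\},
\]
and let $\widehat R_\xi$ be its least concave majorant on $[0,b_\xi]$.\footnote{By left continuity of $R_\xi$, the majorant is a countable supremum of chords. It is therefore measurable in $(\xi,p)$.} Both functions are zero above $b_\xi$. Types of zero value pay nothing, and we assign them $R_\xi=\widehat R_\xi=0$.

\begin{lemma}\label{lem:ray}
Fix a mechanism and a ray of length $b=b_\xi$. Let $k(z)=\max_{z'\le z}c(z'\xi)$, with the convention $k'_+(b)=0$. There is a probability measure $\Lambda$ on $[0,b]$ such that, for all $z\in[0,b]$,
\[
 k(z)=\int\min\{z,a\}\,d\Lambda(a),\qquad
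 t_{z\xi}\le k(z)-zk'_+(z)=\int_{[0,z]}a\,d\Lambda(a).
\]
In particular, $\E[t\mid\xi]\le\int R_\xi\,d\Lambda$.
\end{lemma}

\begin{proof}
The function $c(z\xi)$ is concave and lies between $0$ and $z$. So $k$ equals $c$ up to a maximizer $z^*$, is constant afterwards, and has decreasing slopes in $[0,1]$. Setting $\Lambda((z,b])=k'_+(z)$ gives both equalities.

For $z\ge z^*$ we have $t\le c\le k$ and $k'_+=0$. At $z=0$ the payment is zero. For $0<z<z^*$, let $(E,t)$ be the contract of $z\xi$. By (IC) and \eqref{eq:star},
\[
 k(z')\le t+(z'/z)L_E(z\xi)\qquad(z\le z'\le z^*),
\]
with equality at $z'=z$. Hence $zk'_+(z)\le L_E(z\xi)=k(z)-t$. The last claim follows from Tonelli's theorem.
\end{proof}

\section{Hypothesis testing}\label{sec:test}

Let there be two states, two actions, and two labels. An error in state $i$ costs $\ell_i>0$. Put $K_i=\pi_i\ell_i$, and describe a dataset by its cost-weighted errors $x=(\alpha,\beta)=(\ell_1P(1,2),\ell_2P(2,1))$. After relabeling, every dataset lies in
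\[
 \D=\{x\ge0:\alpha/K_1+\beta/K_2\le1\},
\]
where $v(x)=\min\{\alpha+\beta,\bar v\}$ and $\bar v=\min\{K_1,K_2\}$. Frontier datasets are uninformative. We take $z=\alpha+\beta$ and $\xi=(\xi_1,1-\xi_1)$. HZZ treat the balanced case $K_1=K_2$.

\begin{theorem}[Hypothesis testing]\label{thm:test}
Fix any prior and any error costs.
\begin{enumerate}
\item[(a)] Every distribution satisfies $\OPT\le\sup_{p\le\bar v}\E[\widehat R_\xi(p)]$.
\item[(b)] Let $F$ have a $C^1$ density, and let $p^*$ attain $\Post(F)$. Posting $p^*$ is optimal if
\begin{equation}\label{eq:weak}
 \int_{p^*}^{a}(a-z)\,z\,g(z\xi)\,dz\ge0
 \qquad\text{for all $\xi$ and all $a\in[0,b_\xi]$.}
\end{equation}
\item[(c)] Suppose that $K_1=K_2$ and \eqref{eq:weak} fails. Then there is a measurable map $\phi$ of directions such that no posted price is optimal once each type $z\xi$ is replaced by $z\phi(\xi)$.
\end{enumerate}
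\end{theorem}

\paragraph{The integrated condition.}
Regularity implies \eqref{eq:weak}, so part (b) contains Theorem~2 of HZZ. Condition \eqref{eq:weak} says that each ray's revenue curve lies below its tangent at $p^*$. By part (c), in the balanced case no weaker condition suffices unless it uses information about which composition belongs to which ray.

Regularity forces the density to stay positive at the frontier, and \eqref{eq:weak} does not. For example, take $K_1=K_2=\frac12$ and $f\propto(\frac12-\alpha-\beta)(1+\theta\alpha)$ with $\theta\ge0$. Here $g<0$ on the whole frontier. In terms of $u=2z$, each revenue curve is a nonnegative combination of $u-3u^3+2u^4$ and $u-4u^4+3u^5$. Both polynomials decrease on $[\frac12,1]$, so $2p^*\le\frac12$. Both are concave up to a point beyond $\frac12$, are convex afterwards, and vanish at $1$. Their tangents at any $u\le\frac12$ are positive at $1$. Hence \eqref{eq:weak} holds.

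\subsection{Proof}

\paragraph{Step 1: Give every ray the same mean price.}
Every type dominates every frontier type. By \eqref{eq:dom}, frontier types share a cost $p\le\bar v$, and $c\le p$ everywhere. So on each ray the measure $\Lambda$ of Lemma~\ref{lem:ray} has mean $k(b_\xi)=p$. Jensen's inequality gives $\E[t\mid\xi]\le\widehat R_\xi(p)$, which proves (a).

\paragraph{Step 2: Replace each curve by its tangent.}
Let $r_\xi(p)=p\int_p^{b_\xi}zf(z\xi)\,dz$. This is $R_\xi$ multiplied by the marginal density of $\xi_1$. A price $p\le\bar v$ earns $r(p)=\int_0^1r_\xi(p)\,d\xi_1$. Since $r_\xi''(z)=-zg(z\xi)$, Taylor's formula turns \eqref{eq:weak} into
\begin{equation}\label{eq:tangent}
 r_\xi(a)\le r_\xi(p^*)+r_\xi'(p^*)(a-p^*)\qquad(0\le a\le b_\xi).
\end{equation}
The concave majorant of $r_\xi$ obeys the same bound. For $p\le\bar v$, integrating gives
\[
 \E[\widehat R_\xi(p)]\le r(p^*)+r'(p^*)(p-p^*)\le r(p^*).
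\]
The last step is the first-order condition for $p^*$ on $[0,\bar v]$. This proves (b).

\paragraph{Step 3: Screen the rays that violate the condition.}
Let $K_1=K_2=K$, so that $0<p^*<K$. If \eqref{eq:tangent} fails at some $a$, it fails at that $a$ on an interval $I$ of directions. Put $r_I=\int_Ir_\xi\,d\xi_1$. Pair $a$ with a point on the other side of $p^*$ and sufficiently close to it. By differentiability, this gives $a_1<p^*<a_2\le K$ and $\lambda\in(0,1)$ with
\[
 \lambda a_1+(1-\lambda)a_2=p^*,\qquad
 \lambda r_I(a_1)+(1-\lambda)r_I(a_2)>r_I(p^*).
\]
Let $\phi=(1,0)$ on $I$ and $\phi=(0,1)$ elsewhere. Posted-price revenue is unchanged.

Offer full information at $p^*$. Also offer, at price $\lambda a_1$, the supplement that reveals state $1$ with probability $\lambda$ when it occurs and is otherwise silent. This supplement leaves losses
\begin{equation}\label{eq:axes}
 L_E(z,0)=(1-\lambda)z,\qquad L_E(0,z)=\min\{(1-\lambda)K,z\}.
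\end{equation}
Type $(z,0)$ pays $\lambda a_1$ if $a_1\le z<a_2$, and pays $p^*$ if $z\ge a_2$. These types yield $\lambda r_I(a_1)+(1-\lambda)r_I(a_2)$. For type $(0,z)$ the partial contract has total cost at least $\min\{p^*,z\}$, so he pays at least what he paid under the posted price. Revenue strictly rises, which proves (c). \qed

\section{Multiclass classification}\label{sec:multi}

\subsection{Type spaces on which one price is optimal}

Return to an arbitrary prior and decision problem. We make two assumptions. First, $v$ is linear on $\D$, as it is whenever one decision rule is optimal for all types without a supplement. Second, $\D$ has a \emph{worst type} $N$, dominated by all types. Any uninformative dataset qualifies. Scale directions so that $v(z\xi)=z$.

\begin{theorem}[Characterization]\label{thm:char}
Under these two assumptions, the following are equivalent.
\begin{enumerate}
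\item[(i)] A posted price is optimal for every regular density on $\D$.
\item[(ii)] If $Q$ is on the frontier and $v(x)=v(Q)$, then $x\succeq Q$.
\item[(iii)] Every distribution on $\D$ satisfies $\OPT\le\sup_p\E[\widehat R_\xi(p)]$.
\end{enumerate}
\end{theorem}

Frontier types may now bear different costs, so the rays need not share a mean price. Instead we use the highest cost among types of each value. This envelope is concave, so it defines one random price for the whole market. Under (ii), each ray meets the envelope at its own endpoint, and the common random price bounds the revenue from every ray. If (ii) fails, a slightly degraded dataset separates $Q$ from a type of equal value. Appendix~\ref{app:char} gives the proof.

\paragraph{Applications.}

\emph{Generalized contamination.} HZZ (Appendix~C.1) show that on their contamination spaces $v$ is linear and every type Blackwell dominates every frontier type. So (ii) holds and their Theorem~3 follows. Statement (iii) adds a bound that needs no regularity.

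\emph{Missing or randomized labels.} Take equally likely classes and equal misclassification costs. A label is blank with probability $x_1$, uniformly random with probability $x_2$, and correct otherwise. The randomized share $\varphi=x_2/(1-x_1)$ of nonblank labels is at most $\bar\varphi\in(0,1)$. Then $\D$ is a triangle, $v$ is proportional to $x_1+x_2$, and the frontier is the edge $\varphi=\bar\varphi$. Frontier types have different values, so they are not Blackwell equivalent and the argument of HZZ does not apply.

Fix $E$, and let $\Psi(\varphi)$ be the loss when no label is blank. For $x_1<1$,
\[
 L_E(x)=\Psi(1)-(1-x_1-x_2)\frac{\Psi(1)-\Psi(\varphi)}{1-\varphi}.
\]
The quotient is nonincreasing in $\varphi$ because $\Psi$ is concave. At a given value, the loss is therefore largest on the frontier. So a posted price is optimal for every regular density.

\emph{Capped false positives.} In hypothesis testing with $K_1=K_2=\frac12$, keep only the types with $\alpha\le\bar\alpha$, where $0<\bar\alpha<\frac12$. By \eqref{eq:axes} with $\lambda=\frac12$, type $(0,\bar\alpha)$ does not dominate the frontier type $(\bar\alpha,0)$. Any such cap thus admits a regular density for which no posted price is optimal.

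\subsection{General confusion matrices}

Let classes, labels, and actions all be $\{1,\dots,m\}$, with a uniform prior. A misclassification costs $m$, which only fixes units. The type $x$ lists the $d=m(m-1)$ error rates $x_{\omega s}=P(s\mid\omega)$, $s\ne\omega$. We require only that each label be an optimal prediction:
\[
 \D_m=\{x\ge0:P(s\mid s)\ge P(s\mid\omega)\text{ for all }s,\omega\}.
\]
Here $v(x)=\sum x_{\omega s}$. The worst type $N$ has all entries $1/m$, and $v(N)=m-1$. Let $\Gamma_m$ be the supremum of $\OPT/\Post$ over regular densities on $\D_m$. Theorem~2 of HZZ says that $\Gamma_2=1$. Write $H_j=1+\frac12+\dots+\frac1j$.

\begin{theorem}[Loss under regularity]\label{thm:multi}
For every $m\ge3$,
\[
 1+H_{m-2}\le\Gamma_m\le2+\ln(m-2).
\]
In particular, $\Gamma_3=2$. Moreover, $\Gamma_m=2+\ln m-O(m^{-1/3})$ as $m\to\infty$.
\end{theorem}

A frontier classifier need confuse only two classes, so frontier values range from $1$ to $m-1$. Class detectors can price these values separately, which produces the logarithm. Retuning still restricts the seller, because total costs on the frontier differ by at most $m-2$. This fact gives the constant in the upper bound. The proof is in Appendix~\ref{app:multi}.

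\section{Discussion}\label{sec:disc}

\subsection{Beyond regularity}

Let $\Gamma_m^*(r)$ be the supremum of $\OPT/\Post$ over all distributions on $\D_m$ with $\Post\ge r$. Bounding revenue by expected value gives $\Gamma_m^*(r)=O(\ln(1/r))$. The true rate is smaller.

\begin{theorem}[Loss without regularity]\label{thm:irregular}
Fix $m\ge2$ and let $d=m(m-1)$. There are constants $c_m,C_m>0$ such that, for all $r\in(0,\frac12]$,
\[
 c_m\Bigl(\ln\frac1r\Bigr)^{\frac{d-1}{d+1}}\le\Gamma_m^*(r)\le C_m\Bigl(\ln\frac1r\Bigr)^{\frac{d-1}{d+1}}.
\]
The lower bound also holds when only positive smooth densities are allowed.
\end{theorem}

In hypothesis testing the exponent is $1/3$. Some condition on the distribution is therefore indispensable, although the loss grows slowly. Appendix~\ref{app:irregular} proves the theorem together with a consequence for ordinary goods.

\begin{corollary}\label{cor:goods}
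Fix $d\ge2$ goods and an additive buyer with arbitrarily correlated nonnegative values. The worst-case ratio of the revenue from a menu with $n$ entries to the best grand-bundle revenue has order $n^{(d-1)/(d+1)}$.
\end{corollary}

For two goods, Hart and Nisan (2019) place this ratio between $\Omega(n^{1/7})$ and $n$. Corollary~\ref{cor:goods} shows that its order is $n^{1/3}$.

\subsection{Remaining questions}

We do not determine $\Gamma_m$ exactly for $m\ge4$. Theorem~\ref{thm:char} does not cover type spaces that have nonlinear $v$ or no worst type. Finally, we prove that \eqref{eq:weak} is necessary only in the sense of Theorem~\ref{thm:test}(c), and not for each density separately.

\appendix

\section{Regular densities}\label{app:reg}

For $x\in\D\setminus\{0\}$, let $\rho(x)=\min\{\lambda>0:x/\lambda\in\D\}$. Let $G_x$ be the law of $x/U$, where $U$ is uniform on $[\rho(x),1]$. If $x=a\xi$, then under $G_x$ the noise level has density proportional to $z^{-2}$ on $[a,b_\xi]$. If $x$ is on the frontier, $G_x$ is a point mass.

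\begin{lemma}\label{lem:mix}
Every regular distribution is a mixture of the laws $G_x$ with $x$ off the frontier. Every finite mixture of the laws $G_x$, $x\in\D\setminus\{0\}$, is a weak limit of regular distributions.
\end{lemma}

\begin{proof}
The derivative of $\lambda^{d+1}f(\lambda x)$ in $\lambda$ is $\lambda^dg(\lambda x)$. Hence $f(x)=\int_0^1\lambda^dg(\lambda x)\,d\lambda$. For a bounded Borel function $\psi$, a change of variables gives
\begin{equation}\label{eq:mix}
 \int_\D\psi f\,dx=\int_\D g(x)\int_{\rho(x)}^1\psi(x/\lambda)\,d\lambda\,dx .
\end{equation}
Thus $F$ mixes the $G_x$ with density $g(x)(1-\rho(x))$.

Conversely, take a smooth $g\ge0$ with compact support in the interior of $\D$, and define $f$ by the same formula. Then $(d+1)f+x\cdot\nabla f=g$ and \eqref{eq:mix} holds. The function $\rho$ is convex and lower semicontinuous. So it is continuous on the interior of $\D$, and along each segment from an interior point to a boundary point. Concentrating $g$ and normalizing therefore approximates $G_x$, first for interior $x$ and then for every $x\ne0$. Mixtures preserve $g\ge0$. Adding a small multiple of the uniform density makes $f$ positive.
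\end{proof}

The next lemma uses the standard price-discount argument, which Balcan et al.\ (2008) attribute to Nisan.

\begin{lemma}\label{lem:cont}
If $F_n\to F$ weakly, then $\Post(F_n)\to\Post(F)$. Moreover, $\liminf\OPT(F_n)$ is at least the revenue of any finite menu under $F$.
\end{lemma}

\begin{proof}
Couple $X_n\sim F_n$ and $X\sim F$ so that $X_n\to X$ almost surely. Then $\eta_n=\sup_E|L_E(X_n)-L_E(X)|$ is bounded and tends to zero. Lowering a posted price by $\varepsilon$ shows that
\[
 |\Post(F_n)-\Post(F)|\le\varepsilon+\bar v\Pr\{\eta_n>\varepsilon\}.
\]
Next multiply all prices in the menu by $1-\varepsilon$. Let $X$ choose a contract of original price $t$ before the discount, and let $X_n$ choose one of original price $t'$ after it. Adding their optimality inequalities gives $\varepsilon t\le\varepsilon t'+2\eta_n$. Take expectations, let $n\to\infty$, and then let $\varepsilon\to0$.
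\end{proof}

\section{Proof of the characterization}\label{app:char}

We use the following observation twice. Let $h$ be continuous and concave on $\D$, and maximized at $N$. Then $z\mapsto\max\{h(x):v(x)=z\}$ is concave on $[0,\bar v]$, because $v$ is linear. It is largest at $v(N)=\bar v$, so it is also nondecreasing.

\subsection{The frontier condition gives the bound}

Assume (ii) and fix a mechanism. Let $\bar c(z)=\max\{c(x):v(x)=z\}$. By \eqref{eq:dom} and the observation, $\bar c$ is concave and nondecreasing, with $0\le\bar c(z)\le z$. So
\[
 \bar c(z)=\int\min\{z,a\}\,d\bar\Lambda(a)
\]
for a probability measure $\bar\Lambda$ on $[0,\bar v]$. Statement (iii) follows once we show that, on every ray,
\begin{equation}\label{eq:goal}
 \E[t\mid\xi]\le\int\widehat R_\xi\,d\bar\Lambda .
\end{equation}

Fix $\xi$ and put $b=b_\xi$ and $Q=b\xi$. Let $\mu$ be the conditional probability of $Q$. On $[0,b]$, write $R_\xi(p)=R^0(p)+\mu p$, so that $\widehat R_\xi(p)=\widehat R^0(p)+\mu p$. The concave function $\widehat R^0$ is continuous and vanishes at $b$.

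\emph{Types below the frontier.} Take $k$ and $\Lambda$ from Lemma~\ref{lem:ray}. We have $k\le\bar c$. By (ii) and \eqref{eq:dom}, $c(Q)=\bar c(b)$, so $k(b)=\bar c(b)$. Hence $\Lambda$ has the same mean as the law of $\min\{a,b\}$ under $\bar\Lambda$, and it gives a weakly smaller integral to each function $\min\{z,\cdot\}$. Affine functions and nonnegative combinations of these functions uniformly approximate every continuous concave function on $[0,b]$. The types with $z<b$ therefore contribute at most
\[
 \int R^0\,d\Lambda\le\int\widehat R^0\,d\Lambda
 \le\int\widehat R^0(\min\{a,b\})\,d\bar\Lambda(a)
 =\int_{[0,b]}\widehat R^0\,d\bar\Lambda .
\]

\emph{The frontier type.} We claim that $t_Q\le\int_{[0,b]}a\,d\bar\Lambda$. If $b=\bar v$, this is just $t_Q\le c(Q)$. Otherwise take any $x$ with $v(x)=z>b$. The type $(b/z)x$ has value $b$, so (IC), \eqref{eq:star}, and (ii) give
\[
 c(x)\le t_Q+(z/b)L_{E_Q}\bigl((b/z)x\bigr)\le t_Q+(z/b)L_{E_Q}(Q).
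\]
Thus $\bar c(z)\le t_Q+(z/b)L_{E_Q}(Q)$ for $z\ge b$, with equality at $b$. It follows that $b\bar c'_+(b)\le L_{E_Q}(Q)=\bar c(b)-t_Q$, which is the claim. Adding the two contributions proves \eqref{eq:goal}.

\subsection{The bound gives posted pricing}

Under a regular density, the conditional density of $z$ is proportional to $z^{d-1}f(z\xi)$. So $R_\xi''(z)$ is a negative multiple of $z^{d-1}g(z\xi)$, and $\widehat R_\xi=R_\xi$. Since $\E[R_\xi(p)]=p\Pr\{v\ge p\}$, (iii) implies (i).

\subsection{Necessity of the frontier condition}

Suppose (ii) fails. Let $\bar L(z)=\max\{L_E(x):v(x)=z\}$. For some $E$ and some frontier type $Q_0$ of value $b_0>0$, we have $\lambda:=L_E(Q_0)<\bar L(b_0)$. By the observation, $\bar L$ is nondecreasing.

\emph{Choosing two rays.} Let $B$ be the supremum of $v$ over frontier types with $L_E\le\lambda$. Choose such a type $Q$ whose value $b\ge b_0$ is close to $B$. Choose $x$ with $v(x)=b$ and $L_E(x)=\bar L(b)\ge\bar L(b_0)$. Let $x^+$ be the frontier type on the ray through $x$.

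If $v(x^+)>B$, then $L_E(x^+)>\lambda$ by the definition of $B$. Otherwise $\|x^+-x\|\le\|x\|(B-b)/b_0$. For $b$ close enough to $B$, the Lipschitz bound again gives $L_E(x^+)>\lambda$. By concavity, the minimum $\tau$ of $L_E$ on the segment $[x,x^+]$ exceeds $\lambda$, and hence exceeds $L_E(Q)$.

\emph{The distribution.} For $\theta<1$ close to $1$, let
\[
 F=(1-\theta)G_{\theta Q}+\theta G_x .
\]
All values are at least $\theta b$. For $p\in[\theta b,b]$ we have $\Pr\{v\ge p\}=(\theta b/p-\theta)+\theta=\theta b/p$. For $p>b$ this probability is at most $\theta b/p$. Hence $\Post(F)=\theta b$.

\emph{The menu.} Fix $\lambda'\in(L_E(Q),\tau)$ and set $\eta=(1-\theta)b/(\tau-\lambda')$. Take $\theta$ so close to $1$ that $\eta\le1$, $\eta\tau<b$, and $L_E\le\lambda'$ on $[\theta Q,Q]$. Offer full information at $b$. At price $b-\eta\tau$, offer the supplement that runs $E$ with probability $\eta$, otherwise reveals the state, and announces which case occurred. Its loss is $\eta L_E$.

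Types drawn from $G_x$ have $v\ge b$ and $L_E\ge\tau$, so they pay $b$. For types drawn from $G_{\theta Q}$, the second contract has total cost at most $b-\eta(\tau-\lambda')=\theta b\le v$. They therefore buy, and pay at least $b-\eta\tau>0$. Revenue strictly exceeds $\theta b$. By Lemmas~\ref{lem:mix} and~\ref{lem:cont}, some regular density also has $\OPT>\Post$. So (i) fails. \qed

\section{Proof for general confusion matrices}\label{app:multi}

In the units of Section~\ref{sec:multi},
\[
 L_E(x)=m-\sum_{s,y}\max_\omega P(s\mid\omega)E(y\mid\omega).
\]

\subsection{Upper bound}

\begin{lemma}\label{lem:front}
Every frontier type $Q$ of $\D_m$ satisfies $v(Q)\ge1$, and $L_E(N)\le L_E(Q)+m-2$ for all $E$.
\end{lemma}

\begin{proof}
Let $o=\min_{i\ne j}\sum_y\min\{E(y\mid i),E(y\mid j)\}$. The minimizing pair shows that $\sum_y\max_\omega E(y\mid\omega)\ge2-o$. Hence $L_E(N)\le m-2+o$.

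At $Q$, some constraint $P(i\mid i)\ge P(i\mid j)$ with $j\ne i$ binds, since otherwise $Q$ could be scaled up. For each label $s$ there is then a class $j(s)\neq i$ with $P(s\mid j(s))\ge P(s\mid i)$: take $j(i)=j$, and $j(s)=s$ otherwise. At $(s,y)$ the buyer misclassifies at least one of $i$ and $j(s)$. So
\[
 L_E(Q)\ge\sum_sP(s\mid i)\sum_y\min\{E(y\mid i),E(y\mid j(s))\}\ge o .
\]
This proves the second claim. An uninformative $E$ has $o=1$, which gives the first.
\end{proof}

Fix a mechanism and a regular density. Let $M=\max\{c(N),m-2\}\ge1$ and $\kappa=M-(m-2)\in[0,1]$. By \eqref{eq:dom}, $c\le M$ everywhere. By (IC) and Lemma~\ref{lem:front}, $c\ge\kappa$ on the frontier. Define the nondecreasing function
\[
 T(z)=\begin{cases}0,&z<\kappa,\\ z^2,&\kappa\le z\le1,\\ \min\{z,M\},&z>1.\end{cases}
\]

We claim that $\E[t]\le\E[T(v)]$. By Lemma~\ref{lem:mix}, it suffices to check this under $G_{a\xi}$ with $0<a<b=b_\xi$. Recall that $b\ge1$. Lemma~\ref{lem:ray} gives
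\[
 \int_a^b\frac{t_{z\xi}}{z^2}\,dz\le\frac{k(a)}a-\frac{k(b)}b
 \le\frac{k(a)}a-\frac{\max\{k(a),\kappa\}}b .
\]
The last expression increases in $k(a)$, and $k(a)\le\min\{a,M\}$. If $a\ge1$, it is at most
\[
 \min\{a,M\}\Bigl(\frac1a-\frac1b\Bigr)\le\int_a^b\frac{T(z)}{z^2}\,dz .
\]
If $a<1$, put $a'=\max\{a,\kappa\}\le1$. The expression is then at most
\[
 1-\frac{a'}b\le(1-a')+\Bigl(1-\frac1b\Bigr)\le\int_a^b\frac{T(z)}{z^2}\,dz .
\]
This proves the claim. Finally, $\Pr\{v\ge p\}\le\Post/p$, so
\[
 \E[T(v)]=\int\Pr\{v\ge p\}\,dT(p)
 \le\Post\int_0^\infty\frac{T(z)}{z^2}\,dz
 =\Post\cdot\bigl(2-\kappa+\ln M\bigr).
\]
Since $\ln M\le\ln(m-2)+\kappa$, we obtain $\Gamma_m\le2+\ln(m-2)$.

\subsection{Lower bound}

Take an integer $n\ge1$ with $J:=m-2-(n-1)^2\ge n$. List the set
\[
 \{i/n:i=n,\dots,n^2\}\cup\{n,\dots,J\}
\]
as $1=b_1<\dots<b_I=J$. It has $(n-1)^2$ noninteger elements. Rename the $m$ classes as follows: a default class $0$, the classes $1,\dots,J$, one class $e_b$ for each noninteger $b$ in the list, and a last class $e$.

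\emph{Types.} Every error below consists of outputting label $0$. For $b$ in the list, type $Q_b$ always mislabels the classes $1,\dots,\lfloor b\rfloor$. If $b$ is not an integer, it also mislabels $e_b$ with probability $b-\lfloor b\rfloor$. This is a frontier type of value $b$. Type $z\xi$, for $z\le1$, mislabels only class $e$, with probability $z$.

Fix $a\in(0,1)$. Put density $z^{-2}$ on the types $z\xi$ with $z\in[a,1]$. Put mass $1/b_i-1/b_{i+1}$ on $Q_{b_i}$, where $1/b_{I+1}=0$. After normalization this is a finite mixture of laws $G_x$. Before normalization, the mass with value at least $p$ is at most $1/p$, so every posted price earns at most $1$.

\emph{Menu.} A detector for a set of nondefault classes reveals the class when it lies in the set and is otherwise silent. For the types above, its value is the sum of the error rates of those classes. Sell the detector for $\{e\}$ at $a$. For each $b$ in the list, sell at price $b$ the detector for $\{1,\dots,\lfloor b\rfloor\}$, together with $e_b$ if that class exists.

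The types $z\xi$ value only the first detector, and pay $a$. Type $Q_b$ values his own detector at $b$. He values the first at zero, and the one priced at $b'\ne b$ at no more than $\lfloor b'\rfloor$. So he pays $b$. Revenue before normalization is
\[
 (1-a)+\sum_{i<I}\Bigl(1-\frac{b_i}{b_{i+1}}\Bigr)+1
 =2-a+H_{n^2}+H_J-2H_n .
\]
Apply Lemmas~\ref{lem:mix} and~\ref{lem:cont}, and let $a\to0$. This gives $\Gamma_m\ge2+H_{n^2}+H_J-2H_n$. For $n=1$ the bound is $1+H_{m-2}$. For large $m$ and $n=\lfloor m^{1/3}\rfloor$, it is
\[
 2+\ln J-O(1/n)=2+\ln m-O(m^{-1/3}).\qed
\]

\section{Beyond regularity: proofs}\label{app:irregular}

Constants in this appendix depend only on $m$, or only on $d$ in the corollary.

\subsection{Upper bound}

Fix a mechanism and a distribution with $\Post\ge r$. For each type $x$, fix an optimal decision rule at his own contract. Let $e(\omega,s)$ be its error probability given class $\omega$ and label $s$. Define
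\[
 (q_x)_{\omega s}=1-e(\omega,s)+e(\omega,\omega)\in[0,2],\qquad
 \tau_x=t_x+\sum_\omega e(\omega,\omega)\ge t_x .
\]
A type $x'$ who takes this contract and uses this rule has total cost $v(x')-q_x\cdot x'+\tau_x$. Hence (IC) and (IR) imply
\begin{equation}\label{eq:linear}
 q_x\cdot x-\tau_x\ge\max\{0,\ q_{x'}\cdot x-\tau_{x'}\}.
\end{equation}
In particular, $\tau_x\le2v(x)\le2m$.

Let $n=\lceil\log_2(m/r)\rceil$. For $i=0,\dots,n$, consider the band of types with $2^{-i}m<\tau_x\le2^{1-i}m$, omitting empty bands. Let $z_i$ be the infimum of $v$ on band $i$, and put $h_i=2^{-i-2}m/z_i$. Since $z_i\ge2^{-i-1}m$, we have $h_i\le\frac12$. Every type satisfies $t_x\le2^{-n}m+\sum_i2^{1-i}m\,\mathbf 1\{v(x)\ge z_i\}$. Therefore
\begin{equation}\label{eq:bands}
 \E[t]\le\Post\cdot\Bigl(1+8\sum_ih_i\Bigr).
\end{equation}

Choose $x_i$ in band $i$ with $v(x_i)\le2z_i$. Write $q_i=q_{x_i}$ and $u_i=x_i/\|x_i\|_2$. For $j\ge i+2$, \eqref{eq:linear} gives $(q_i-q_j)\cdot x_i\ge2^{-i-1}m$. Since $\|x_i\|_2\le v(x_i)\le2z_i$, it follows that $(q_i-q_j)\cdot u_i\ge h_i$. So the cap
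\[
 A_i=\{q:\|q-q_i\|_2\le1,\ (q-q_i)\cdot u_i>1-h_i\}
\]
is disjoint from the unit ball around $q_j$, and hence from $A_j$.

Thus caps whose indices have the same parity are disjoint. All caps lie in $[-1,3]^d$. The cap $A_i$ contains the interior of a cone of height $h_i$ and base radius $\sqrt{h_i}$. Comparing volumes gives $\sum_ih_i^{(d+1)/2}\le C$. By H\"older's inequality,
\[
 \sum_ih_i\le C'(n+1)^{(d-1)/(d+1)} .
\]
With \eqref{eq:bands}, this proves the upper bound.

\subsection{Lower bound}

\emph{Supplements with linear values.} Let $\delta=1/(6d)$. For $q\in[2\delta,3\delta]^d$, define $E^q$ as follows. For each pair $\omega\ne s$ there is a signal $y_{\omega s}$. It has probability $q_{\omega s}$ in class $\omega$, probability $0$ in class $s$, and probability $\delta$ in every other class. One more signal takes the remaining probability, which is at least $\frac12$.

Consider a type with $v(x)\le\delta/2$ whose coordinates are within a factor of two of one another. Suppose his label is $s$. Any signal not of the form $y_{\omega s}$ has probability at least $\delta$ in class $s$. Since $P(s\mid s)\delta\ge\delta/2\ge v(x)$, it is then optimal to keep the label. At $y_{\omega s}$, class $s$ is ruled out. Class $\omega$ is then optimal, because $q_{\omega s}x_{\omega s}\ge\delta x_{\omega's}$ for every other class $\omega'\neq s$. Hence
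\[
 v(x)-L_{E^q}(x)=q\cdot x .
\]

\emph{Shells.} For small $\eta$, choose at least $c\eta^{1-d}$ positive unit vectors at mutual distance at least $\eta$, each with coordinates within a factor of two of one another. Put $\gamma=\delta\eta^2/4$. Choose at least $2\eta^{-2}$ radii in $[\delta/2,\delta]$, spaced $\gamma$ apart. This gives at least $c\eta^{-d-1}$ pairs of a radius and a direction.

For large $n$, set $\eta=(c/n)^{1/(d+1)}$. List $n$ of these pairs $(\varrho_i,u_i)$ in order of nondecreasing radius, and let $q_i=2\delta\mathbf 1+\varrho_iu_i$. For $j<i$,
\begin{equation}\label{eq:gap}
 (q_i-q_j)\cdot u_i=\varrho_i-\varrho_j\,u_j\cdot u_i\ge\gamma .
\end{equation}
Indeed, either $\varrho_i\ge\varrho_j+\gamma$, or the radii agree and the middle expression equals $\varrho_i\|u_i-u_j\|_2^2/2$. Also $q_i\cdot u_i\ge\gamma$.

\emph{The market.} Let $x_i$ be the multiple of $u_i$ with value $v_i=\delta2^{i-n-1}$. Give it probability $2^{-i}$ for $i<n$, and $2^{1-n}$ for $i=n$. Then $\Post=\delta2^{-n}$. Sell $E^{q_i}$ at the price $t_i=\gamma v_i/\sqrt d\le\gamma\|x_i\|_2$, which increases in $i$.

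By \eqref{eq:gap} and $q_i\cdot u_i\ge\gamma$, type $x_i$ weakly prefers contract $i$ to each cheaper contract and to the outside option. He therefore pays at least $t_i$. The ratio of this menu's revenue to $\Post$ is at least
\[
 \frac{n\gamma}{2\sqrt d}=c'n^{(d-1)/(d+1)} .
\]
For small $r$, take the largest $n$ with $\delta2^{-n}>r$. For the remaining $r$ it suffices that the ratio is at least one. Positive smooth densities are weakly dense among distributions on $\D_m$, so Lemma~\ref{lem:cont} gives the last assertion of the theorem. \qed

\subsection{Ordinary goods}

To prove Corollary~\ref{cor:goods}, let $x$ be the vector of values, $v(x)=\|x\|_1$, $q_x\in[0,1]^d$ the allocation, and $\tau_x\ge0$ the payment. Then \eqref{eq:linear} states incentive compatibility and participation. Use bands $2^{-i}<\tau_x\le2^{1-i}$ for all integers $i$, and put $h_i=2^{-i-2}/z_i$. A menu with $n$ entries has at most $n$ nonempty bands, so the cap argument gives the upper bound. The allocations $q_i$, prices $t_i$, and types $x_i$ constructed above give the lower bound. \qed

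\end{document}
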